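\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ph}[1]{\varphi^{[#1]}}
\DeclareMathOperator*{\LIM}{LIM}

\newtheorem{THE}{Theorem}[section]
\newtheorem{PROP}[THE]{Proposition}
\newtheorem{LEM}[THE]{Lemma}
\newtheorem{CRL}[THE]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[THE]{Definition}
\newtheorem{RM}[THE]{Remark}
\newtheorem{PROBLEM}[THE]{Problem}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{Frequent hypercyclicity of composition operators\\ in convex and strictly pseudoconvex domains}
\author{Claude}
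\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every hypercyclic composition operator $C_\varphi:f\mapsto f\circ\varphi$ on the space $\OO(\Omega)$ is frequently hypercyclic if $\Omega\subset\CC^N$ is an arbitrary bounded convex domain or a bounded strictly pseudoconvex domain. This strengthens a theorem of Zaj\k{a}c and, for the ball, answers a question of Walmsley. In contrast with the disc, such an operator on the ball of dimension $N\geq4$ need not be chaotic.

We also extend Zaj\k{a}c's simple characterisation of hypercyclicity, and the equivalence with hereditary hypercyclicity, to a larger class of Stein manifolds, which contains all bounded pseudoconvex domains with Lipschitz boundary.
\end{abstract}

\section{Introduction}

Consider a connected Stein manifold $\Omega$ of dimension $N$ and a holomorphic map $\varphi:\Omega\to\Omega$, with iterates $\ph{n}$. This paper concerns the operator $C_\varphi f=f\circ\varphi$ on the Fr\'echet space $\OO(\Omega)$. The main question is whether the existence of a dense orbit forces the existence of an orbit which visits every open set with positive frequency.

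Building on the work of Grosse-Erdmann and Mortini \cite{GM} on planar domains, Zaj\k{a}c \cite{Za} characterised hypercyclicity of $C_\varphi$ through holomorphic convexity of the sets $K\cup\ph{n}(K)$. The following conditions are always necessary:
\begin{itemize}
\item[(c1)] $\varphi$ is injective;
\item[(c2)] $\varphi(\Omega)$ is a Runge domain in $\Omega$;
\item[(c3)] every compact set $K\subset\Omega$ is disjoint from some $\ph{n}(K)$.
\end{itemize}
He proved that they are sufficient, even for hereditary hypercyclicity, when the Carath\'eodory balls of $\Omega$ are relatively compact. The principal examples are bounded convex domains and strictly pseudoconvex domains.

In the unit disc much more is known. There a hypercyclic $C_\varphi$ is chaotic (Shapiro \cite{Sh}) and frequently hypercyclic (Bayart and Grivaux \cite{BG} for automorphisms, B\`es \cite{Be} in general). Walmsley \cite[Section 1]{Wa}, who studied automorphisms of the Euclidean ball acting on bounded functions, recently left open whether all hypercyclic composition operators on the ball are frequently hypercyclic.

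Our main result (Theorem \ref{th_main} and Corollary \ref{cor_main}) says that \emph{in every bounded convex domain and every bounded strictly pseudoconvex domain, conditions \textup{(c1)--(c3)} are equivalent to frequent hypercyclicity of $C_\varphi$}. No regularity is required of the convex domain, so polydiscs and all bounded symmetric domains are included. Nothing is assumed about the boundary behaviour of $\varphi$.

In Section \ref{s_general} we give a criterion valid on all Stein manifolds. It asks for a holomorphic function whose real part tends to $+\infty$ along orbits, and for a weak lower bound on the speed of orbits. In Section \ref{s_simple} we verify both hypotheses by rescaling along an orbit. No Denjoy--Wolff theorem or linear model is used.

In Section \ref{s_green} we weaken the hypothesis of Zaj\k{a}c's theorem, replacing the Carath\'eodory distance by the pluricomplex Green function. It follows that (c1)--(c3) characterise both hypercyclicity and hereditary hypercyclicity in every bounded pseudoconvex domain with Lipschitz boundary.

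In Section \ref{s_ball} we construct, in the ball of any dimension $N\geq4$, a frequently hypercyclic $C_\varphi$ which is not chaotic. Since the Frequent Hypercyclicity Criterion implies chaos \cite{BGE}, this criterion, which is the tool of \cite{Be}, cannot yield our main result. We do not decide whether frequent hypercyclicity holds in the whole of Zaj\k{a}c's class (Problem \ref{problem}).

\section{Preliminaries}

For a connected complex manifold $X$, let $c=c_X$ be its Carath\'eodory pseudodistance, normalised by $c_\DD(0,r)=\operatorname{artanh}r$, and let $B(p,R)=\{z:c(p,z)\leq R\}$. Balls and Lipschitz functions are understood with respect to $c$. Holomorphic maps do not increase $c$. By the Schwarz--Pick lemma,
\begin{equation}\label{harnack}
\text{if $F\in\OO(X)$ and $\re F>0$, then $\log|F|$ and $\log\re F$ are $2$-Lipschitz.}
\end{equation}
A compact set is \emph{$\Omega$-convex} if it equals its $\OO(\Omega)$-hull. In expressions such as $\#\{j<n:\ldots\}$, the index $j$ is a non-negative integer. The \emph{lower density} of $A\subset\NN$ is $\liminf_n\frac1n\#\{j<n:j\in A\}$.

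\begin{DEF}
An operator $T$ is \emph{hypercyclic} if it has a dense orbit, and \emph{chaotic} if moreover its periodic points are dense. It is \emph{hereditarily hypercyclic} if for each increasing sequence $(n_l)$ some set $\{T^{n_l}f:l\in\NN\}$ is dense. It is \emph{frequently hypercyclic} if there is $f$ such that $\{n:T^nf\in U\}$ has positive lower density for each non-empty open set $U$.
\end{DEF}

The next theorem collects what we need from \cite{Za}, in the numbering of the arXiv version.

\begin{THE}\label{th_known}
Let $\Omega$ be a connected Stein manifold and $\varphi\in\OO(\Omega,\Omega)$.
\begin{enumerate}
\item Hypercyclicity of $C_\varphi$ implies \textup{(c1)--(c3)}. Under \textup{(c1)} and \textup{(c2)}, each $\ph{n}$ maps $\Omega$-convex sets to $\Omega$-convex sets \textup{\cite[3.1, 3.2]{Za}}.
\item The union of $\Omega$-convex sets $K,L$ is $\Omega$-convex if $\max_K\re h<\min_L\re h$ for some $h\in\OO(\Omega)$, or if its hull is covered by disjoint open sets $U\supset K$ and $V\supset L$ \textup{\cite[2.9]{Za}}.
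\item Suppose that $\varphi$ is injective and that, for each $\Omega$-convex $K$ and all large $n$, the sets $K$ and $\ph{n}(K)$ are disjoint and have $\Omega$-convex union. Then $C_\varphi$ is hereditarily hypercyclic \textup{\cite[3.4]{Za}}.
\item If all balls of $\Omega$ are compact, then $\Omega$ is taut \textup{\cite[5.3]{Za}}. If $\Omega$ is taut, then $(\ph{n})$ is compactly divergent or relatively compact \textup{\cite[Theorem 2.4.3]{Ab}}.
\end{enumerate}
\end{THE}

From now on, a \emph{convex domain} is a convex domain $D\subset\CC^N$ containing no complex affine line. Its balls are compact and convex. By Lempert's theorem, through any two points of $D$, and through any point in any direction, there passes a disc $\gamma\in\OO(\DD,D)$ which has a left inverse $G\in\OO(D,\DD)$; see \cite{Le,JP}, and \cite{BS} for unbounded domains.

Let $\RR$ be the class of manifolds $X=r(D)$, where $D$ is a convex domain and $r=r\circ r\in\OO(D,D)$. Such an $X$ is a closed connected submanifold of $D$, and $c_X$ is the restriction of $c_D$. Hence $(X,c_X)$ is a geodesic space with compact balls.

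The following three lemmas are essentially known, and we include the short proofs. The first is a form of Frankel's normalisation \cite{Fr}.

\begin{LEM}\label{lem_norm}
For each point $p$ of a convex domain $D$ there is an affine automorphism $A_p$ of $\CC^N$ such that $A_p(p)=0$ and
\begin{equation}\label{normal}
\Big\{w:\sum_j|w_j|<1\Big\}\subset A_p(D)\subset\{w:\re w_j>-1\text{ for all }j\}.
\end{equation}
\end{LEM}

\begin{proof}
Let $\Gamma$ be the compact set of linear forms $\lambda$ such that $\re\lambda(z-p)>-1$ on $D$. These inequalities define $D$, so $\Gamma$ spans the dual space. Choose $\lambda_1,\ldots,\lambda_N\in\Gamma$ with maximal $|\det|$. By Cramer's rule, each $\lambda\in\Gamma$ equals $\sum a_j\lambda_j$ with $|a_j|\leq1$. Put $A_p(z)=(\lambda_j(z-p))_j$.
\end{proof}

Part (2) of the next lemma is due to Vigu\'e \cite{Vi} in the case of bounded convex domains.

\begin{LEM}\label{lem_fix}
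Let $X\in\RR$, $g\in\OO(X,X)$ and $q\in X$.
\begin{enumerate}
\item If $c(q,g^{[n]}(q))\leq\rho$ for all $n$, then $g$ has a fixed point in $B(q,2\rho)$. If $g$ has no fixed point, then $c(q,g^{[n]}(q))\to\infty$.
\item The fixed point set $\Fix g$ is empty or belongs to $\RR$.
\item If $c(z,g^{[n]}(z))\leq\frac1{10}$ for all $n$ and all $z$ with $c(q,z)<1$, then $g=\id$.
\end{enumerate}
\end{LEM}

\begin{proof}
Write $X=r(D)$.

(1) Taking balls in $D$, consider the closure of $\bigcup_n\bigcap_{j\geq n}B(g^{[j]}(q),\rho)$. This compact convex set contains $q$, lies in $B(q,2\rho)$, and is mapped into itself by $g\circ r$. Brouwer's theorem gives the fixed point. The second assertion now follows from Theorem \ref{th_known}(4).

(2) The self-map $\frac12(\id+g\circ r)$ of the taut domain $D$ has the same fixed points as $g$, and at such a point its differential has spectrum in $\DD\cup\{1\}$. By \cite[Theorem 2.4.1]{Ab}, this implies that its iterates converge. The limit is a retraction onto $\Fix g$.

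(3) By (1), there is a fixed point $p\in B(q,\frac15)$. Let $\lambda$ be an eigenvalue of $dg(p)$. Take $\gamma$ and $G$ from Lempert's theorem, with $\gamma(0)=p$ and $\gamma'(0)$ an eigenvector for $\lambda$. The Schwarz lemma gives $G\circ r\circ\gamma=\id$, so we may assume that $\gamma(\DD)\subset X$. The function $f=G\circ g^{[n]}\circ\gamma$ satisfies $|f(\zeta)-\zeta|\leq c_\DD(f(\zeta),\zeta)\leq\frac1{10}$ for $|\zeta|\leq\frac12$. Hence $|\lambda^n-1|=|f'(0)-1|\leq\frac15$ for every $n$, and $\lambda=1$. Since $dg(p)$ is power bounded, it is the identity. Cartan's uniqueness theorem gives $g=\id$.
\end{proof}

The last lemma refines a lemma of \cite{BG}; compare \cite{MMP}.

\begin{LEM}\label{lem_sep}
Let $B_l\subset\NN$ \textup{($l\in\NN$)} have positive lower density, and let $(p_l)\subset\NN$ be increasing. There are pairwise disjoint sets $A_l\subset B_l$ of positive lower density such that $|a-b|\geq p_{\max(k,l)}$ whenever $a\in A_l$, $b\in A_k$ and $a\neq b$.
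\end{LEM}

\begin{proof}
Let $\beta_l$ be the lower density of $B_l$. Choose integers $r_l\geq2p_l$ with $\sum_{k>l}4p_k/r_k<\beta_l/r_l$. Let $B_l'$ consist of the $r_l$-th, $2r_l$-th, \ldots\ elements of $B_l$; it has lower density $\beta_l/r_l$. For every $n$, the set $N_k$ of integers at distance less than $p_k$ from $B_k'$ has at most $4p_kn/r_k$ elements in $[0,n]$. Put $A_l=B_l'\setminus\bigcup_{k>l}N_k$.
\end{proof}

\section{General results}\label{s_general}

In this section $\Omega$ is a connected Stein manifold, $\varphi\in\OO(\Omega,\Omega)$, $z_0\in\Omega$ and $z_n=\ph{n}(z_0)$. \emph{We assume throughout the section that $c(z_0,z_n)\to\infty$.} Define the exit times
$$\tau(n,R)=\min\{m\geq1:c(z_n,z_{n+m})>R\}.$$
We consider two conditions on $\varphi$.
\begin{itemize}
\item[(E)] There is $h\in\OO(\Omega)$ such that $\re h\circ\ph{n}\to+\infty$ locally uniformly.
\item[(Q)] There are $A,R_0>0$ such that for arbitrarily large $M$ one can find $n\geq0$ with $\tau(n,M)\leq e^{AM}\tau(n,R_0)$.
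\end{itemize}

\begin{RM}\label{rem_Q}
Moving $z_0$ by a distance $\rho$ changes each $c(z_n,z_{n+m})$ by at most $2\rho$, so (Q) does not depend on $z_0$. Condition (Q) holds if $\tau(0,M)\leq e^{AM}$ for some $A$ and arbitrarily large $M$. Hence it can fail only if $c(z_0,z_n)=o(\log n)$.
\end{RM}

\begin{THE}\label{th_crit}
If $\varphi$ satisfies \textup{(c1)}, \textup{(c2)}, \textup{(E)} and \textup{(Q)}, then $C_\varphi$ is frequently hypercyclic.
\end{THE}

As in one variable (see e.g.\ \cite{BCJP}), we approximate prescribed functions on infinitely many sets $\ph{a}(K_l)$. Condition (E) makes finite unions of these sets $\Omega$-convex. The difficulty lies in passing to the infinite union, because the hull of a large compact set together with some of them may meet the others. We prevent this by cutting $\Omega$ along real hypersurfaces $\{\re h_i=0\}$. Condition (Q) allows us to choose cuts which a fixed proportion of the orbit avoids.

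Let $S=\{\zeta\neq0:|\arg\zeta|<\pi/4\}$. This sector is stable under addition and inversion, and $|\zeta+\zeta'|\geq|\zeta|$ for $\zeta,\zeta'\in\overline S$. If $F\in\OO(\Omega,S)$, then $\log|F|$ is $1$-Lipschitz, by \eqref{harnack} applied to $F^2$.

\begin{LEM}\label{lem_two}
If $0<M<c(p,\ph{m}(p))$, then there is $G\in\OO(\Omega,S)$ with $G(p)=2$ and
$$|G(z)|\,|G(\ph{m}(z))|\geq e^M\qquad\text{for all }z\in\Omega.$$
\end{LEM}

\begin{proof}
Choose $F\in\OO(\Omega,\DD)$ with $F(p)=0$ and $F(\ph{m}(p))=\tanh M$. The function $H=\big(\frac{1+F}{1-F}\big)^{1/2}$ maps $\Omega$ to $S$, and $H(p)=1$, $H(\ph{m}(p))=e^M$. Put
$$G=H+\frac{e^M}{H\circ\ph{m}}.$$
Then $|G(z)|\geq e^M/|H(\ph{m}(z))|$ and $|G(\ph{m}(z))|\geq|H(\ph{m}(z))|$.
\end{proof}

We say that $s_n\to+\infty$ \emph{in density} if $\{n:s_n\leq R\}$ has density zero for every $R$. The sequence $n\mapsto c(z_n,z_{n+m})$ is non-increasing; let $d(m)$ be its limit.

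\begin{LEM}\label{lem_stat}
\begin{enumerate}
\item There is $F\in\OO(\Omega,S)$ such that $|F(z_n)|\to\infty$ in density.
\item If $d(m)$ does not tend to infinity, then \textup{(E)} holds.
\end{enumerate}
\end{LEM}

\begin{proof}
For large $m$, let $G_m$ be given by Lemma \ref{lem_two} with $p=z_0$ and $M=M_m:=c(z_0,z_m)-1$. We have $|G_m|\leq2e^{c(z_0,\cdot)}$. So a series of these functions with positive summable coefficients converges to a map into $S$, whose modulus dominates that of each term.

(1) Choose $q_i$ with $M_{jq_i}\geq4i$ for $1\leq j\leq i$, and put $F=\sum_i4^{-i}\sum_{j=1}^iG_{jq_i}$. Then
$$|F(z_n)|\,|F(z_{n+jq_i})|\geq(e^4/16)^i\qquad(n\geq0,\ 1\leq j\leq i).$$
Let $B=\{n:|F(z_n)|\leq R\}$. For large $i$, the sets $B,B+q_i,\ldots,B+iq_i$ are pairwise disjoint. Thus the upper density of $B$ is at most $1/(i+1)$, and so it is zero.

(2) Choose $C$ and $m_i$ with $d(m_i)<C$ and $M_{m_i}\geq4i$, and put $F=\sum_i4^{-i}G_{m_i}$. For fixed $i$ and large $n$ we have $|F(z_{n+m_i})|\leq e^C|F(z_n)|$, whence $|F(z_n)|^2\geq e^{-C}(e^4/16)^i$. Therefore $|F(z_n)|\to\infty$. Since $\log|F|$ is Lipschitz, $h=\log F$ satisfies (E).
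\end{proof}

We now construct the cuts. It is essential that the numbers $\eta_l$ below do not depend on $L$.

\begin{LEM}\label{lem_cut}
Assume \textup{(Q)}. There are numbers $\eta_l>0$ \textup{($l\in\NN$)} with the following property. For every $L\in\NN$ there is $h\in\OO(\Omega)$ such that $u=\re h$ is $1$-Lipschitz, $u(z_0)\leq-L$, $u(z_n)\to+\infty$ in density, and
$$\#\{j<n:|u(z_j)|>l\}\geq\eta_ln\qquad(n\geq1,\ 1\leq l\leq L).$$
\end{LEM}

\begin{proof}
Fix integers $q_l\geq40Al2^l$ and put $\eta_l=2^{-q_l-2}$. Given $L$, use (Q) to choose $M>10(L+R_0+2)+4/A$ and $n_0$ such that $m=\tau(n_0,M)$ and $m_0=\tau(n_0,R_0)$ satisfy $m\leq e^{AM}m_0$. Take $G$ from Lemma \ref{lem_two} with $p=z_{n_0}$, and $F$ from Lemma \ref{lem_stat}(1). Put
$$H=G+F/|F(z_{n_0})|,\qquad s_j=\log|H(z_{n_0+j})|.$$
Then $s_j\to\infty$ in density, $s_0\leq\log3<2$, and
\begin{equation}\label{sj}
s_j\leq R_0+2\quad(j<m_0),\qquad s_j+s_{j+m}\geq M\quad(j\geq0).
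\end{equation}
For $t\in[M/5,2M/5]$ and $l\leq L$, let $\nu(n)=\#\{j<n:|s_j-t|>l\}$. Call $t$ \emph{$l$-bad} if $\nu(n)<\eta_ln$ for some $n$. It suffices to find $t$ which is not $l$-bad for any $l\leq L$, since then $h=\log H\circ\ph{n_0}-t$ has all the required properties.

By \eqref{sj}, $\nu(k)=k$ for $k\leq m_0$. Also, one of any two indices $j,j+m$ is counted by $\nu$, so $\nu(k)\geq m\lfloor k/(2m)\rfloor>k/4$ for $k\geq2m$. Hence
\begin{equation}\label{window}
\nu(k)<k/4\quad\text{implies}\quad m_0<k<2m.
\end{equation}
Let $J_{k,l}$ be the set of $t\in[M/5,2M/5]$ with $\nu(k)<k/4$. Any two of its elements lie within $l$ of a common $s_j$, so $J_{k,l}$ has measure at most $2l$. By \eqref{window}, it is non-empty for at most $2+AM/\log2\leq2AM$ powers $k$ of $2$.

Suppose that $\nu(n)<\eta_ln$. Since $\nu(n)\geq1$, we have $2^{-q_l}n>4$. Moreover $\nu(k)\leq\nu(n)<k/4$ whenever $2^{-q_l}n\leq k\leq n$. So an $l$-bad $t$ belongs to $J_{k,l}$ for at least $q_l$ powers $k$ of $2$. The set of $l$-bad numbers therefore has measure at most $4lAM/q_l\leq2^{-l}M/10$. These sets cannot cover an interval of length $M/5$.
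\end{proof}

\begin{proof}[Proof of Theorem \ref{th_crit}]
Choose $\Omega$-convex sets $K_1\subset K_2\subset\ldots$ with $z_0\in K_l\subset B(z_0,l)$ such that every compact set lies in some $K_l$; repetitions are allowed. Let $(f_l)$ run through a countable dense subset of $\OO(\Omega)$, taking each value infinitely often.

\emph{Step 1: finite unions.} Take $h$ from (E), and an increasing sequence $(p_l)$ such that $\re h>\max_{K_l}\re h$ on $\ph{n}(K_l)$ for $n\geq p_l$. Let $P$ be a finite set of non-negative integers with labels $l(a)\in\NN$, such that $|a-b|\geq p_{\max(l(a),l(b))}$ for $a\neq b$. We claim that the sets $\ph{a}(K_{l(a)})$, $a\in P$, are pairwise disjoint and have $\Omega$-convex union.

Let $a=\min P$. By induction on $\#P$, the sets $\ph{b-a}(K_{l(b)})$, $b\in P\setminus\{a\}$, are disjoint and their union $W$ is $\Omega$-convex. On $W$ we have $\re h>\max_{K_{l(a)}}\re h$. So $K_{l(a)}\cup W$ is a disjoint union, and it is $\Omega$-convex by Theorem \ref{th_known}(2). Applying $\ph{a}$ and Theorem \ref{th_known}(1) proves the claim.

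\emph{Step 2: the cuts.} We choose inductively integers $1=T_0<T_1<\ldots$ and functions $u_i=\re h_i$, $i\geq1$. Let $Q_i$ denote the hull of $\bigcup_{0\leq j\leq T_i}\ph{j}(K_{T_i})$. Given $T_{i-1}$, take $u_i$ from Lemma \ref{lem_cut} with $L\geq i$ so large that
\begin{equation}\label{low}
u_i<-i\quad\text{on }Q_{i-1}.
\end{equation}
Then use convergence in density to choose $T_i$ such that
\begin{equation}\label{late}
\#\{j<n:\min_{k\leq i}u_k(z_j)\leq i\}\leq\tfrac12n\min_{l\leq i}\eta_l\qquad(n\geq T_i).
\end{equation}
Let $B_l$ be the set of $j>T_l$ such that, for every $k\geq1$,
$$\text{either}\quad u_k(z_j)>l,\qquad\text{or}\quad u_k(z_j)<-l\ \text{ and }\ j\leq T_k.$$
Let $i>l$ and $T_{i-1}<n\leq T_i$. An integer $j\in(T_l,n)$ belongs to $B_l$ as soon as $|u_i(z_j)|>l$ and $u_k(z_j)>i-1$ for all $k<i$, because the conditions with $k>i$ follow from \eqref{low}. By Lemma \ref{lem_cut} and \eqref{late}, there are at least $\frac12\eta_ln-T_l-1$ such integers. Thus $B_l$ has positive lower density.

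\emph{Step 3: approximation.} Take $A_l\subset B_l$ from Lemma \ref{lem_sep}. For $a\in A_l$ put $l(a)=l$ and $E_a=\ph{a}(K_l)$; note that $l(a)\leq a$. Since $E_a\subset B(z_a,l)$, each $u_i$ is either positive on $E_a$ or negative on $E_a$. Let $P_i$ be the set of those $a$ for which it is negative.

If $a\in P_i$, then $a\leq T_i$. If $a\leq T_i$, then $E_a\subset Q_i$, and so $a\in P_{i+1}$ by \eqref{low}. Hence the sets $P_i$ are finite and increase to $\bigcup_lA_l$. Let $L_i$ be the hull of $Q_{i-1}\cup\bigcup_{a\in P_i}E_a$, and let $W_i=\bigcup_{a\in P_{i+1}\setminus P_i}E_a$. Considering $e^{h_i}$, we see that $u_i<0$ on $L_i$, whereas $u_i>0$ on $W_i$. By Step 1 and Theorem \ref{th_known}(2), $L_i\cup W_i$ is $\Omega$-convex.

Starting from $g_1=0$, the Oka--Weil theorem gives functions $g_{i+1}\in\OO(\Omega)$ with
$$|g_{i+1}-g_i|<2^{-i}\text{ on }L_i,\qquad|g_{i+1}-f_{l(a)}\circ(\ph{a})^{-1}|<2^{-i}\text{ on }E_a\quad(a\in P_{i+1}\setminus P_i).$$
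The sets $L_i$ increase and eventually contain any compact set, so $g_i\to f\in\OO(\Omega)$. For $a\in P_{i+1}\setminus P_i$ we obtain $|f\circ\ph{a}-f_{l(a)}|\leq2^{1-i}$ on $K_{l(a)}$. Therefore $f\circ\ph{a}\to f_l$ uniformly on $K_l$ as $a\to\infty$ in $A_l$. Every non-empty open subset of $\OO(\Omega)$ contains a set $\{g:\max_{K_l}|g-f_l|<\varepsilon\}$, so $f$ is frequently hypercyclic.
\end{proof}

\section{Simple characterisation of frequent hypercyclicity}\label{s_simple}

\begin{DEF}
A connected $N$-dimensional Stein manifold $\Omega$ with compact balls is called \emph{asymptotically convex} if the following holds for each $R>0$. For every $p$ outside some compact set, there are a convex domain $D\subset\CC^N$ and an injective map $\iota\in\OO(\Omega,D)$ whose image contains the $c_D$-ball $B(\iota(p),R)$.
\end{DEF}

Convex domains are trivially asymptotically convex. So are bounded strictly pseudoconvex domains with $\mathcal C^2$ boundary. Their balls are compact because every boundary point is a peak point, and their squeezing function tends to $1$ at the boundary \cite{DGZ,DFW}. The latter means that for each $r<1$ and each $p$ close enough to $\partial\Omega$ there is an injective holomorphic map of $\Omega$ into the Euclidean unit ball which sends $p$ to $0$ and covers $\{|z|<r\}$.

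\begin{THE}\label{th_main}
Let $\Omega$ be asymptotically convex and let $\varphi\in\OO(\Omega,\Omega)$. The following are equivalent:
\begin{enumerate}
\item $\varphi$ satisfies \textup{(c1)--(c3)};
\item $C_\varphi$ is hypercyclic;
\item $C_\varphi$ is frequently hypercyclic.
\end{enumerate}
\end{THE}

Together with Lemma \ref{lem_fix}(1), this gives:

\begin{CRL}\label{cor_main}
On a bounded convex domain, and on a bounded strictly pseudoconvex domain with $\mathcal C^2$ boundary, every hypercyclic composition operator is frequently hypercyclic. In the convex case, $C_\varphi$ is frequently hypercyclic if and only if $\varphi$ is injective, has Runge image and has no fixed point.
\end{CRL}

We shall verify (E) and (Q) by Frankel's rescaling method \cite{Fr}. Rescaling along an orbit is a familiar device in the construction of models for iteration; see \cite{AB} and the references there. Fix a free ultrafilter on $\NN$. In this section $\lim_i$ is the limit along it, and ``almost all $i$'' means all $i$ in some member of it.

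\begin{LEM}\label{lem_resc}
Let $(p_i)$ be a sequence in $X$, where either \textup{(a)} $X\in\RR$, or \textup{(b)} $X$ is asymptotically convex and $(p_i)$ leaves every compact set. Call a sequence $(q_i)\subset X$ \emph{admissible} if $\sup_ic(p_i,q_i)<\infty$. There are $X'\in\RR$ with $\dim X'=\dim X$, and a map $(q_i)\mapsto[q_i]$ from the admissible sequences onto $X'$, such that:
\begin{enumerate}
\item $c_{X'}([q_i],[q_i'])=\lim_ic_X(q_i,q_i')$;
\item if $g_i\in\OO(X,X)$ and $(g_i(p_i))$ is admissible, then $[q_i]\mapsto[g_i(q_i)]$ is a holomorphic self-map of $X'$, denoted by $[g_i]$;
\item in case \textup{(b)}, $X'$ is a convex domain, and $z\mapsto[\sigma_i(z)]$ is holomorphic whenever $\sigma_i\in\OO(X,X)$ and $(\sigma_i(z_0))$ is admissible for some $z_0$.
\end{enumerate}
\end{LEM}

\begin{proof}
Consider case (b). By Lemma \ref{lem_norm}, there are injective maps $\iota_i:X\to D_i$ with $\iota_i(p_i)=0$, where the convex domains $D_i$ are normalised as in \eqref{normal} and $X_i=\iota_i(X)$ contains the $c_{D_i}$-ball $B(0,R_i)$, with $R_i\to\infty$. The Minkowski functionals $\mu_i$ of $D_i$ are sublinear, and $-\re w_j\leq\mu_i(w)\leq\sum_k|w_k|$. So $\mu=\lim_i\mu_i$ exists locally uniformly, and $X'=\{\mu<1\}$ is again a normalised convex domain. Each compact subset of $X'$ lies, for almost all $i$, in a ball of $D_i$ of fixed radius about $0$, and hence in $X_i$.

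If $c_{D_i}(0,w)\leq R$, then \eqref{harnack}, applied to affine functions, gives $|1+w_j|\leq e^{2R}$ and $\mu_i(w)\leq1-e^{-2R}$. Thus $[q_i]:=\lim_i\iota_i(q_i)$ lies in $X'$ for every admissible sequence, and every point of $X'$ arises in this way. For two admissible sequences,
$$c_{X'}([q_i],[q_i'])\leq\lim_ic_{D_i}(\iota_i(q_i),\iota_i(q_i'))\leq\lim_ic_X(q_i,q_i')\leq c_{X'}([q_i],[q_i']).$$
The first inequality follows by taking the limit of Lempert discs in $D_i$, and the last by taking the limit of extremal functions $X_i\to\DD$. This proves (1). The maps $\iota_i\circ g_i\circ\iota_i^{-1}$ and $\iota_i\circ\sigma_i$ are uniformly bounded on each compact set for almost all $i$, so Montel's theorem gives (2) and (3).

In case (a), write $X=r(D)$ and apply the same argument to $D$, with $\iota_i=A_{p_i}$. We get a convex domain $D'$ and a retraction $r'=[r]$ of $D'$ fixing $0$. The retract $X'=r'(D')$ consists of the points $[q_i]$ with $q_i\in X$. Its dimension is $\operatorname{tr}dr'(0)=\lim_i\operatorname{tr}dr(p_i)=\dim X$. To get (2), use the maps $g_i\circ r$.
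\end{proof}

\begin{PROP}\label{prop_E}
If $\Omega$ is asymptotically convex and $c(z_0,\ph{n}(z_0))\to\infty$, then \textup{(E)} holds.
\end{PROP}

\begin{proof}
By Lemma \ref{lem_stat}(2), we may assume that $d(m)\to\infty$. Apply Lemma \ref{lem_resc} with $p_i=z_i$. We obtain a convex domain $D$, its self-map $g=[\varphi]$, and a holomorphic map $\sigma(z)=[\ph{i}(z)]$ with $\sigma\circ\varphi=g\circ\sigma$. The points $y_n=\sigma(z_n)$ satisfy $c_D(y_n,y_{n+m})=d(m)$. It suffices to find a Lipschitz pluriharmonic function $u$ on $D$ with $u(y_n)\to+\infty$. Indeed, $u=\re h$ for some $h\in\OO(D)$, and then $h\circ\sigma$ satisfies (E).

\emph{Step 1: potentials.} For $z\in D$ let $I_z=\{v:z+\overline\DD v\subset D\}$ and $\kappa(z)=-\log\operatorname{vol}I_z$. A vector $v$ belongs to $I_z$ exactly when $|\ell(z+v)-\ell(z)|<\re\ell(z)$ for all affine $\ell$ with $\re\ell>0$ on $D$. By \eqref{harnack}, $I_z\subset e^{2c(z,z')}I_{z'}$, so $\kappa$ is $4N$-Lipschitz. For $p\in D$ put
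$$\Phi_p(z)=\kappa(z)-\kappa(p)+(2N+1)\sum_{j=1}^N\log|1+w_j/2|,\qquad w=A_p(z).$$
With constants $C$ depending only on $N$, these functions have the following properties:
\begin{itemize}
\item[(i)] $\Phi_p(p)=0$, $\Phi_p$ is $C$-Lipschitz, and $\Phi_p-\Phi_q$ is pluriharmonic;
\item[(ii)] $\Phi_p\geq-C$, and $\Phi_p(z)\to\infty$ as $c(p,z)\to\infty$, uniformly in $p$.
\end{itemize}
Only (ii) needs proof. The difference $\kappa(z)-\kappa(p)$ is an affine invariant, so we compute in the coordinates $w$, in which $\kappa(p)\leq C$ by \eqref{normal}. Let $\rho=\max_j|2+w_j|\geq1$, and let $\delta\leq\rho$ be the Euclidean distance from $w$ to the boundary. The set $I_w$ lies in the polydisc of radius $\rho$. It also lies in $\{|\langle v,e\rangle|\leq\delta\}$, where $e$ is the unit vector pointing to a nearest boundary point. Hence $\operatorname{vol}I_w\leq C\delta^2\rho^{2N-2}$, and
$$\Phi_p(z)\geq2\log(\rho/\delta)+\log\rho-C.$$
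So $\Phi_p\geq-C$, and an upper bound on $\Phi_p(z)$ bounds $\rho$ and $1/\delta$. The domain then contains a neighbourhood of fixed width of the segment $[0,w]$, whose length is bounded. This bounds $c(p,z)$ and proves (ii).

\emph{Step 2: averaging.} For a bounded sequence put $\LIM_na_n=\lim_i\frac1i\sum_{n=1}^ia_n$. This functional is linear, positive and shift invariant, and it ignores finitely many terms. Define
$$\beta(m)=\LIM_n\Phi_{y_n}(y_{n+m}),\qquad m\in\mathbb Z.$$
By (ii), $\beta\geq-C$ and $\beta(m)\to\infty$ as $m\to\infty$. The $2C$-Lipschitz pluriharmonic functions on $D$ vanishing at $y_0$ form a compact convex set. By (i), this set contains
$$v_k(z)=\LIM_n\Big((\Phi_{y_n}-\Phi_{y_{n+k}})(g^{[n]}(z))+\Phi_{y_{n+k}}(y_n)\Big)\qquad\text{and}\qquad u=\LIM_kv_k.$$
By shift invariance, $v_k(y_m)=\beta(m)+\beta(-k)-\beta(m-k)$. For $i\geq m$, the sum
$$\sum_{k=1}^i\big(\beta(-k)-\beta(m-k)\big)=\sum_{j=0}^{m-1}\big(\beta(j-i)-\beta(j)\big)$$
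is bounded below independently of $i$. Therefore $u(y_m)\geq\beta(m)\to\infty$.
\end{proof}

\begin{PROP}\label{prop_Q}
Suppose that $X\in\RR$ or that $X$ is asymptotically convex. Let $g\in\OO(X,X)$ have an orbit $y_n=g^{[n]}(y_0)$ with $a_n:=c(y_0,y_n)\to\infty$. Then $g$ satisfies \textup{(Q)}.
\end{PROP}

\begin{proof}
In Steps 1 and 2 we rescale at points $p_i=y_{n_i}$. The sequence $(n_i)$ is arbitrary if $X\in\RR$, and $n_i=i$ otherwise. Put $y'=[p_i]\in X'$. All maps of the form $[g^{[m_i]}]$ commute with each other.

\emph{Step 1. Let $1\leq m_i\leq\tau(n_i,R)$ for a fixed $R$. If $g'=[g^{[m_i]}]$ has no fixed point and satisfies \textup{(Q)}, then $g$ satisfies \textup{(Q)}.}

The map $g'$ is defined, since $c(y_{n_i},y_{n_i+m_i})\leq R+a_1$. Let $\tau'$ denote the exit times of the $g'$-orbit of $y'$, and suppose that $\tau'(k,M)\leq e^{AM}\tau'(k,R_0)$. Put $n=n_i+km_i$. For almost all $i$ we have $\tau(n,M)\leq m_i\tau'(k,M)$, and
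$$c(y_n,y_{n+jm_i+b})\leq(R_0+1)+R\qquad(0\leq j<\tau'(k,R_0),\ 0\leq b<m_i).$$
Hence $\tau(n,R_0+R+1)\geq m_i\tau'(k,R_0)\geq e^{-AM}\tau(n,M)$, as required.

\emph{Step 2. One of the maps $g_R=[g^{[\tau(n_i,R)]}]$, $R\in\NN$, has no fixed point.}

Otherwise all of them have bounded orbits. Since they commute, Lemma \ref{lem_fix} shows inductively that the sets $\Fix g_1\cap\ldots\cap\Fix g_R$ are non-empty and belong to $\RR$. A decreasing sequence of closed connected submanifolds stabilises, so the $g_R$ have a common fixed point $q$. Then $R\leq c(y',g_R(y'))\leq2c(y',q)$ for every $R$, which is absurd.

By Steps 1 and 2, it suffices to treat $X\in\RR$. Suppose that $g$ is a counterexample on some $X\in\RR$ of the least possible dimension.

\emph{Step 3. For any $(n_i)$, a map $g'=[g^{[m_i]}]$ which has a fixed point is the identity.}

If not, then $\Fix g'\in\RR$ has dimension less than $\dim X$. It is invariant under the fixed point free map $g_R$ of Step 2. By minimality, the restriction of $g_R$ to $\Fix g'$ satisfies (Q). By Remark \ref{rem_Q} so does $g_R$, and by Step 1 so does $g$. This is a contradiction.

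\emph{Step 4. Let $\theta(p)$ be the least $m\geq1$ such that $g^{[m]}$ moves some point of $B(p,1)$ by more than $\frac1{10}$. There is $C>1$ such that $\theta(y_n)\leq C^{a_n+1}\theta(y_0)$ for all $n$.}

As $X$ is geodesic, it is enough to bound $\theta(p)/\theta(q)$ when $c(p,q)\leq1$. Suppose that $c(p_i,q_i)\leq1$ and $\theta(p_i)>i\,\theta(q_i)$, and rescale at these points $p_i$. Every iterate of $[g^{[\theta(q_i)]}]$ moves the points of the open unit ball about $[p_i]$ by at most $\frac1{10}$. By Lemma \ref{lem_fix}(3), this map is the identity. But by the definition of $\theta(q_i)$, it moves some point by at least $\frac1{10}$.

\emph{Step 5. There is $\nu$ such that every ball of $X$ of radius $M\in\NN$ is covered by $\nu^M$ balls of radius $1$. The same holds for any member of $\RR$.}

If balls of radius $2$ contained arbitrarily large $1$-separated sets, rescaling would give an infinite $1$-separated set in a compact ball. So each ball of radius $2$ is covered by a bounded number $\nu$ of unit balls. Since the space is geodesic, induction on $M$ proves the claim.

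\emph{Step 6: conclusion.} For fixed $i$, the function $s(n)=\sum_{m=1}^ic(y_n,y_{n+m})$ has non-increasing terms, and $s(0)\leq a_1i^2$. So there is a multiple $n_i\leq a_1i^3$ of $i$ with $s(n_i)-s(n_i+i)\leq1$. Then
\begin{equation}\label{flat}
c(y_{n_i+j},y_{n_i+j+m})\geq c(y_{n_i},y_{n_i+m})-1\qquad(0\leq j,m\leq i).
\end{equation}
Let $m_i=\theta(y_{n_i})\leq\tau(n_i,1)$. As (Q) fails, $a_n=o(\log n)$ by Remark \ref{rem_Q}. Step 4 now gives $m_i/i\to0$.

Rescale at the points $y_{n_i}$, and let $(y_j')$ be the orbit of $y'$ under $g'=[g^{[m_i]}]$. By the definition of $\theta$, $g'\neq\id$. By Step 3, $g'$ has no fixed point, so $c(y_0',y_m')\to\infty$. From \eqref{flat} and $m_i/i\to0$ we get
$$c(y_j',y_{j+m}')\geq c(y_0',y_m')-1\qquad(j,m\geq0).$$
Hence there is $b$ such that each unit ball contains $y_j'$ for at most $b$ indices $j$. Step 5, applied to $X'$, gives $\tau'(0,M)\leq b\nu^M$ for all $M\in\NN$. Thus $g'$ satisfies (Q), and by Step 1 so does $g$. This contradiction ends the proof.
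\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
The implication (3)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(1) is Theorem \ref{th_known}(1). Assume (1). By (c3) and Theorem \ref{th_known}(4), the iterates are compactly divergent. Since balls are compact, $c(z_0,\ph{n}(z_0))\to\infty$. Propositions \ref{prop_E} and \ref{prop_Q} give (E) and (Q), and Theorem \ref{th_crit} gives (3).
\end{proof}

The proofs of both propositions use convexity of the rescaled limits, and we leave the following question open.

\begin{PROBLEM}\label{problem}
Does Theorem \ref{th_main} hold for every connected Stein manifold with compact Carath\'eodory balls?
\end{PROBLEM}

\section{Hereditary hypercyclicity and the Green function}\label{s_green}

A Stein manifold $\Omega$ is \emph{hyperconvex} if it carries a continuous plurisubharmonic function $\varrho<0$ such that the sets $\{\varrho\leq-\varepsilon\}$, $\varepsilon>0$, are compact. The pluricomplex Green function $g_\Omega(\cdot,w)$ is the supremum of the negative plurisubharmonic functions with a logarithmic pole at $w$. It is negative and plurisubharmonic (or identically $-\infty$), and it does not increase under holomorphic maps.

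\begin{THE}\label{th_green}
Let $\Omega$ be a connected hyperconvex Stein manifold such that $g_\Omega(\cdot,w)\to0$ locally uniformly as $w$ leaves the compact subsets of $\Omega$. Then for every $\varphi\in\OO(\Omega,\Omega)$, conditions \textup{(c1)--(c3)}, hypercyclicity of $C_\varphi$ and hereditary hypercyclicity of $C_\varphi$ are equivalent. This applies in particular to every bounded pseudoconvex domain in $\CC^N$ with Lipschitz boundary.
\end{THE}

Manifolds with compact Carath\'eodory balls satisfy the hypothesis, because $g_\Omega\geq\log\tanh c$ and one can take $\varrho=\tanh c(z_0,\cdot)-1$. The converse fails in every dimension. An example is $(\DD\setminus E)\times\DD^{N-1}$, where $E$ is the middle-third Cantor set in $[0,\frac12]$: this set is regular for the Dirichlet problem, but removable for bounded holomorphic functions.

\begin{proof}
First, $\Omega$ is taut. Indeed, $g_\Omega(f(a),f(b))\leq\log\tanh c_\DD(a,b)$ for $f\in\OO(\DD,\Omega)$. So if $a,b$ stay in a compact subset of $\DD$ and $f(a)$ stays in a compact subset of $\Omega$, then so does $f(b)$. Montel's theorem now gives tautness.

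By Theorem \ref{th_known}(1), we only need to deduce hereditary hypercyclicity from (c1)--(c3). The iterates are compactly divergent by Theorem \ref{th_known}(4). Let $K$ be $\Omega$-convex, fix $z_0\in\Omega$, and choose $\alpha>0$ such that $\varrho\leq-2\alpha$ and $g_\Omega(\cdot,z_0)\leq-2\alpha$ on $K$. Then $v_n=g_\Omega(\cdot,\ph{n}(z_0))\leq-2\alpha$ on $\ph{n}(K)$. Hence
$$\varrho+v_n\leq-2\alpha\quad\text{on }K\cup\ph{n}(K).$$
Holomorphic and plurisubharmonic hulls coincide in a Stein manifold, so this inequality holds on the hull of the union. For large $n$ we have $v_n>-\alpha$ on the compact set $\{\varrho=-\alpha\}$, which the hull therefore avoids. Moreover $K\subset\{\varrho<-\alpha\}$, and $\ph{n}(K)\subset\{\varrho>-\alpha\}$ for large $n$. Parts (1)--(3) of Theorem \ref{th_known} show that $C_\varphi$ is hereditarily hypercyclic.

Finally, let $\Omega$ be a bounded pseudoconvex domain with Lipschitz boundary, and let $\delta$ be the Euclidean distance to $\partial\Omega$. The domain is hyperconvex \cite{De2}. By Harrington \cite{Ha}, it carries a plurisubharmonic function $v$ with $C^{-1}\delta^\eta\leq-v\leq C\delta^\eta$ for some $C,\eta>0$. B\l ocki's estimate \cite[Theorem 5.2]{Bl}, which refines a result of Herbort \cite{He}, shows that in a bounded domain with such a function $g_\Omega(\cdot,w)\to0$ locally uniformly as $\delta(w)\to0$.
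\end{proof}

\section{The case of the ball}\label{s_ball}

Chaos cannot be added to the list in Theorem \ref{th_main}.

\begin{THE}\label{th_ball}
For each $N\geq4$ there is a holomorphic self-map $\varphi$ of the Euclidean unit ball of $\CC^N$ such that $C_\varphi$ is frequently hypercyclic and hereditarily hypercyclic, but not chaotic.
\end{THE}

The obstruction is the one behind the non-Stein fibre bundles of Skoda \cite{Sk} and Demailly \cite{De1}. To realise it in the ball, we use a quadratic automorphism of $\CC^3$ whose inverse has degree $4$, over a dilation by the intermediate factor $3$. We make no claim for $N=2,3$.

\begin{proof}
We work in the Siegel domain $\Omega=\{(z,w)\in\CC\times\CC^{N-1}:\re z>|w|^2\}$, which is biholomorphic to the ball. Put
$$P(u)=\Big(\frac{u_2-u_1^2}{2},\frac{u_3-u_2^2}{2},u_1,u_4,\ldots,u_{N-1}\Big),\qquad\varphi(z,w)=\big(3z,\,e^{-3z}P(e^zw)\big).$$
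We have $|P(u)|\leq|u|+\frac12|u|^2$. If $x=\re z>|w|^2$, then
$$|e^{-3z}P(e^zw)|\leq|w|\big(1+\tfrac12\sqrt x\,e^{-x}\big)\leq\tfrac32|w|,$$
so $\varphi(\Omega)\subset\Omega$. The map $\varphi$ is an automorphism of $\CC^N$ and $\Omega$ is convex, so (c1) and (c2) hold. Condition (c3) is clear. By Theorems \ref{th_main} and \ref{th_green}, $C_\varphi$ is frequently and hereditarily hypercyclic. We shall show that its periodic points do not depend on $w_1,w_2,w_3$; in particular they are not dense.

In the coordinates $(z,u)=(z,e^zw)$, the map is $(z,u)\mapsto(3z,P(u))$ and $\Omega=\{|u|^2<xe^{2x}\}$. Since $|P^{[n]}(u)|\leq(1+|u|)^{2^n}$, the orbit of each point with $\re z>0$ enters $\Omega$. Therefore a function of period $p$ extends holomorphically to $\{\re z>0\}\times\CC^{N-1}$, and the extension satisfies
\begin{equation}\label{per}
f(3^pz,P^{[p]}(u))=f(z,u).
\end{equation}
Freezing $u_4,\ldots,u_{N-1}$, we may assume that $N=4$. As $dP(0)^3=\frac14\id$, the origin is an attracting fixed point of $P$. Its basin $\mathcal B$ is therefore biholomorphic to $\CC^3$ \cite[Appendix]{RR}. Let
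$$\Sigma_r=\{r<|z|<1,\ |\arg z|<2\pi/5\},\quad q(z)=z^{-5/4}-z^{5/4},\quad v(u)=\max_j\log^+\frac{|u_j|}{4}.$$
Then $\re q>0$ on $\Sigma_0$, and $\re q=0$ on the two rays and the unit arc which bound $\Sigma_0$. Let $B$ be the maximum of $|f|$ on $\overline{\Sigma_{3^{-p}}}\times\{v\leq1\}$. We claim that $|f|\leq B$ on $\Sigma_0\times\mathcal B$. By the Liouville and identity theorems, the claim implies that $f$ does not depend on $u$.

Fix $(z^*,u^*)\in\Sigma_0\times\mathcal B$. Choose $t>0$ and $|b|\leq4$ with $u_3^*=be^{tq(z^*)}$. Since $3^{5/4}<4$, there is a multiple $n$ of $p$ such that
$$v(P^{[n]}(u^*))=0,\qquad3^{-n}<|z^*|,\qquad t\,3^{5n/4}\leq4^n.$$
Let $x_0,x_1$ be the first two coordinates of $P^{[n]}(u^*)$. Define polynomials in $\zeta\in\CC$ by $x_2=\zeta$ and $x_{j+3}=2x_j+x_{j+2}^2$. Then $P(x_{j+2},x_{j+3},x_{j+4})=(x_j,x_{j+1},x_{j+2})$, so the curve $\gamma(\zeta)=(x_{2n},x_{2n+1},x_{2n+2})$ passes through $u^*$.

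The numbers $\mu_j=\log^+(|x_j|/4)$ satisfy $\mu_{j+1}\geq2\mu_j$. Indeed, $\mu_0=\mu_1=0$; and if $|x_{j+2}|>4$, then by induction $|x_j|\leq|x_{j+2}|$, whence $|x_{j+3}|\geq\frac12|x_{j+2}|^2$. Consequently
\begin{equation}\label{decay}
v(P^{[j]}(\gamma(\zeta)))\leq4^{-j}\mu_{2n+2}\qquad(0\leq j\leq n).
\end{equation}
The set
$$V=\{(z,\zeta)\in\overline{\Sigma_{3^{-n}}}\times\CC:x_{2n+2}(\zeta)=be^{tq(z)}\}$$
is compact, and over $\Sigma_{3^{-n}}$ it is an analytic curve. By the maximum principle, $|f(z^*,u^*)|\leq|f(z,\gamma(\zeta))|$ for some $(z,\zeta)\in V$ with $z\in\partial\Sigma_{3^{-n}}$.

If $|z|=3^{-n}$, then $\mu_{2n+2}\leq t\,3^{5n/4}\leq4^n$, and we put $j=n$. Otherwise $\re q(z)=0$, so $\mu_{2n+2}=0$, and we choose a multiple $j\in[0,n]$ of $p$ with $3^{-p}\leq|3^jz|\leq1$. In both cases, \eqref{per} and \eqref{decay} give
$$|f(z,\gamma(\zeta))|=|f(3^jz,P^{[j]}(\gamma(\zeta)))|\leq B.$$
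This proves the claim.
\end{proof}

\end{document}
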